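\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{leftmargin=5ex,label=\arabic*)}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exm}[Thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\wh}{\widehat}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\reg}{\mathrm{reg}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{clos}
\DeclareMathOperator{\cv}{conv}

\begin{document}

\title[A Short Proof of Kippenhahn's Theorem]{A Short Proof of Kippenhahn's
Theorem for Joint Numerical Ranges}
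\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Plaumann, Sinn, and Weis recovered the joint numerical range of Hermitian
matrices as a convex hull from the regular real points of certain dual
varieties. We give a short proof of their theorem. It rests on two properties
of eigenvalues: the largest eigenvalue of a real linear combination of the
matrices is the support function of the range, and this function bounds the
imaginary parts of the eigenvalues of complex linear combinations. The same
proof applies to dual hyperbolicity cones.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $A_1,\dots,A_n$ be Hermitian $d\times d$ matrices, where $d,n\geq 1$. Their
\emph{joint numerical range} is the compact convex set
\[
W=\{(\tr(\rho A_1),\dots,\tr(\rho A_n)) \colon \rho\succeq 0,\ \tr(\rho)=1\}
\subset\R^n .
\]
For $x=(x_1,\dots,x_n)$ we abbreviate $A(x)=x_1A_1+\dots+x_nA_n$. The
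polynomial
\begin{equation}\label{eq:det}
p(x_0,x)=\det\big(x_0I+A(x)\big)
\end{equation}
defines a complex projective hypersurface $\cV(p)\subset\P^n$.

For $n=2$, Kippenhahn \cite{Kippenhahn} discovered that $W$ is the convex hull
of the real affine points of the curve dual to $\cV(p)$. Chien and Nakazato
\cite{CN} showed that for $n=3$ the dual variety can have real points outside
of $W$. Plaumann, Sinn, and Weis \cite{PSW}, building on work of Sinn
\cite{Sinn}, proved that only singular points can be at fault. To state their
result, let $X_1,\dots,X_r$ be the irreducible components of $\cV(p)$, let
$X_i^\ast$ be the dual variety of $X_i$, and put
\begin{equation}\label{eq:T}
T_i=\{y\in\R^n\colon (1:y)\in(X_i^\ast)_\reg\},
\qquad
T^\sim=\cl(T_1\cup\dots\cup T_r),
\end{equation}
where $\cl$ denotes the Euclidean closure.

\begin{Thm}[Plaumann, Sinn, and Weis {\cite[Thm.~1.2]{PSW}}]\label{thm:main}
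For all Hermitian matrices $A_1,\dots,A_n$ we have $W=\cv(T^\sim)$.
\end{Thm}

The proof in \cite{PSW} passes through hyperbolicity cones. One inclusion
combines projective biduality with a lemma on multiplicities, which is derived
there from the Helton--Vinnikov theorem (a special case has a direct proof
\cite[Lemma~2.4]{PV}). The other inclusion uses Straszewicz's theorem, the
duality between lattices of exposed faces, and a limit of normal cones. Further
convex geometry then leads from irreducible to arbitrary polynomials, and from
cones to linear images of their bases.

The proof given here needs none of these tools. Its idea is as follows. Near a
general real point, $\cV(p)$ is given by $x_0=-\lambda(x)$, where $\lambda(x)$
is an eigenvalue of $A(x)$, and the tangent hyperplane is
$(1:\nabla\lambda(x))$. Let $h$ be the support function of $W$. Moving $x$ in an
imaginary direction, we have $\Im\lambda(x+\ii tu)\leq t\,h(u)$ for small $t>0$.
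To first order in $t$ this says $u\cdot\nabla\lambda(x)\leq h(u)$, so
$\nabla\lambda(x)$ lies in $W$. For the largest eigenvalue, Euler's identity
gives $x\cdot\nabla\lambda(x)=h(x)$, so the gradients reach almost every
supporting hyperplane of $W$. A dimension count shows that a general point of
$T_i$ is such a gradient at a real point.

\begin{Rem}
\begin{enumerate}
\item
There is no genericity assumption. The polynomial $p$ may have repeated
factors, the varieties $X_i^\ast$ may have any dimension, and $W$ may have
empty interior. The proof makes no case distinctions.
\item
The more general statement for hyperbolic polynomials \cite[Thm.~5.6]{PSW}
follows as well, see Corollary~\ref{cor:hyp}. That the singular real points
also lie in $W$ when $n=2$ is a separate result \cite{CN},
\cite[Thm.~4.9]{PSW}, which we do not revisit.
\item
The ingredients have a history. The plan of showing that a general real tangent
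hyperplane has a real point of contact, and is therefore in the dual cone, is
Sinn's \cite[Example~3.15]{Sinn}. The computation in Lemma~\ref{lem:contact} is
the classical one behind biduality \cite[Ch.~1]{GKZ}. The description of $h$ as
an eigenvalue goes back to Toeplitz \cite{Toeplitz}, and the bound on imaginary
parts to Bendixson and Hirsch. The statement of Lemma~\ref{lem:gradient} is
familiar from the Hellmann--Feynman formula and from the theory of hyperbolic
equations \cite{ABG}, and reading a derivative off an imaginary part is the
complex-step device of numerical analysis. Weis \cite{Weis} used derivatives of
eigenvalues to prove one inclusion for $n=2$. Schwonnek and Werner \cite{SW}
observed that $W$ is the closed convex hull of the expectation values of
nondegenerate eigenvectors of the matrices $A(x)$. Our contribution is the
reduction of the whole theorem to the two conditions in
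Theorem~\ref{thm:criterion}, and the resulting short argument.
\end{enumerate}
\end{Rem}

Section~\ref{sec:prelim} lists the textbook facts that we use.
Section~\ref{sec:criterion} contains the argument, in the form of a criterion
for the equation $W=\cv(T^\sim)$. We check the criterion for hyperbolicity
cones in Section~\ref{sec:hyp} and for Hermitian matrices in
Section~\ref{sec:matrices}. The proof of Theorem~\ref{thm:main} does not depend
on Section~\ref{sec:hyp}.

\section{Preliminaries}\label{sec:prelim}

We write $x\cdot y=x_1y_1+\dots+x_ny_n$ for the standard bilinear form on
$\C^n$ and use it to identify $\R^n$ and $\C^n$ with their dual spaces.

\subsection{Convex Geometry}

The \emph{support function} of a nonempty compact convex set $K\subset\R^n$ is
$h_K(u)=\max_{y\in K}u\cdot y$. It is continuous and positively homogeneous,
and it determines $K$ through
\begin{equation}\label{eq:support}
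K=\{y\in\R^n\colon u\cdot y\leq h_K(u)\text{ for all }u\in\R^n\}.
\end{equation}
The convex hull of a compact subset of $\R^n$ is compact. See
\cite[Thms.~13.1 and~17.2]{Rockafellar}.

\subsection{Real Algebraic Geometry}

Varieties are complex. A variety $Y$ is \emph{real} if it is invariant under
conjugation. In this case its ideal is generated by real polynomials. We write
$Y_\reg$ for the regular locus and $S(\R)$ for the real points of a set $S$.
The \emph{dual variety} $X^\ast$ of an irreducible hypersurface
$X=\cV(f)\subset\P^n$, with $f$ irreducible, is the Zariski closure of the set
of tangent hyperplanes $(\partial_0f(z):\dots:\partial_nf(z))$, $z\in X_\reg$.

Let $\gamma\colon U\to Y$ be a morphism of irreducible varieties with Zariski
dense image. We use two standard facts.
\begin{enumerate}
\item
(Chevalley) The image of $\gamma$ contains a nonempty Zariski open subset of
$Y$, and $\dim Y\leq\dim U$ \cite[Thm.~3.16 and Lecture~11]{Harris}.
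\item
(Generic smoothness) There is a nonempty Zariski open set $Z\subset U_\reg$
such that $\gamma(Z)\subset Y_\reg$ and the differential of $\gamma$ is
surjective at each point of $Z$ \cite[Lemma~III.10.5]{Hartshorne}.
\end{enumerate}
The following lemma is also standard.

\begin{Lem}\label{lem:dense}
Let $Y\subset\C^n$ be an irreducible real variety and $U\subset Y$ a nonempty
Zariski open set. Then $U\cap Y_\reg(\R)$ is Euclidean dense in $Y_\reg(\R)$.
\end{Lem}

\begin{proof}
Choose a polynomial $g$ that vanishes on $Y\setminus U$ but not on $Y$. Let
$y\in Y_\reg(\R)$. The implicit function theorem, applied to real equations of
$Y$, gives a holomorphic parametrization $\varphi$ of $Y_\reg$ near
$y=\varphi(0)$ that sends real points to real points. If $g\circ\varphi$
vanished at all real points near $0$, its power series would be zero. Then $g$
would vanish on a neighborhood of $y$ in $Y$, hence on $Y$ by irreducibility.
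\end{proof}

\section{Dual Varieties and Support Functions}\label{sec:criterion}

A real form $P$ of positive degree on a real vector space $V$ is
\emph{hyperbolic} with respect to $e\in V$ if $P(e)\neq0$ and the polynomial
$t\mapsto P(te-v)$ has only real roots for each $v\in V$. In this section,
$p\in\R[x_0,\dots,x_n]$ is any form that is hyperbolic with respect to
$(1,0,\dots,0)$, and $T_i$ and $T^\sim$ are defined by \eqref{eq:T}.

\begin{Thm}\label{thm:criterion}
Let $W\subset\R^n$ be a nonempty compact convex set whose support function $h$
satisfies the following conditions.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item If $x\in\R^n$, then $p(-h(x),x)=0$.
\item If $\lambda\in\C$, $x\in\C^n$, and $p(-\lambda,x)=0$, then
$\Im\lambda\leq h(\Im x)$.
\end{enumerate}
Then $W=\cv(T^\sim)$.
\end{Thm}

We prepare the proof with two lemmas about a single component $X=\cV(f)$ of
$\cV(p)$, where $f$ is an irreducible factor of $p$ over $\C$. As
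$f(1,0,\dots,0)\neq0$, we can take $f$ monic in $x_0$. For real $x$, the monic
polynomial $f(\,\cdot\,,x)$ has real roots and therefore real coefficients. So
$f$ is real, and it does not matter whether components are taken over $\R$ or
over $\C$.

Let $\wh X\subset\C^{n+1}$ be the zero set of $f$, which has dimension $n$. On
the nonempty Zariski open subset of $\wh X$ where $\partial_0f\neq0$, consider
the map
\[
\gamma=\Big(\frac{\partial_1f}{\partial_0f},\dots,
\frac{\partial_nf}{\partial_0f}\Big).
\]
The tangent hyperplane at $z$ is $(1:\gamma(z))$. Hence the Zariski closure of
the image of $\gamma$ is $Y=\{y\in\C^n\colon(1:y)\in X^\ast\}$, and this is an
irreducible real variety. Euler's identity for $f$ reads
\begin{equation}\label{eq:euler}
x_0+x\cdot\gamma(z)=0,\qquad z=(x_0,x).
\end{equation}
By generic smoothness we can fix a nonempty Zariski open set $Z\subset\wh X$ on
which $\partial_0f\neq0$ and $\gamma\colon Z\to Y_\reg$ is a submersion.

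\begin{Lem}\label{lem:contact}
Every real point $y\in\gamma(Z)$ is the image of a real point of $Z$.
\end{Lem}

\begin{proof}
Since $f$ vanishes on $Z$, we have $dx_0+\gamma\cdot dx=0$ on $Z$. Subtracting
this from the differential of \eqref{eq:euler} leaves $x\cdot d\gamma=0$. As
$\gamma$ is a submersion, the fiber $F=Z\cap\gamma^{-1}(y)$ therefore lies in
the linear space
\[
L=\{(-x\cdot y,\,x)\colon x\in\C^n,\ x\cdot v=0\text{ for all }v\in T_yY\},
\]
and $\dim F=n-\dim Y=\dim L$. So the locally closed set $F$ is a nonempty
Zariski open subset of $L$. The space $L$ is real because $Y$ and $y$ are real.
By Lemma~\ref{lem:dense}, applied to $L$, the set $F$ has a real point.
\end{proof}

\begin{Lem}\label{lem:gradient}
If \textup{(B)} holds, then $\gamma(z)\in W$ for every real point $z\in Z$.
\end{Lem}

\begin{proof}
Write $z=(x_0,x)$. By the implicit function theorem there is a holomorphic
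function $\lambda$ near $x$ with $f(-\lambda(\xi),\xi)=0$ for all $\xi$, with
$\lambda(x)=-x_0$, and with $\nabla\lambda(x)=\gamma(z)$. Both $x_0$ and
$\gamma(z)$ are real. For $u\in\R^n$ and small $t>0$, condition (B) gives
\[
t\,u\cdot\gamma(z)+O(t^2)=\Im\lambda(x+\ii tu)\leq t\,h(u).
\]
Thus $u\cdot\gamma(z)\leq h(u)$ for all $u$, and $\gamma(z)\in W$ by
\eqref{eq:support}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $\gamma_i$, $Y_i$, $Z_i$ be the above data for the component $X_i$, so that
$T_i=(Y_i)_\reg(\R)$.

We prove the inclusion ``$\supset$''. The set $\gamma_i(Z_i)$ is Zariski dense
in $Y_i$, so it contains a nonempty Zariski open subset of $Y_i$ by Chevalley's
theorem. Hence its real points are dense in $T_i$ by Lemma~\ref{lem:dense}.
They lie in $W$ by Lemmas~\ref{lem:contact} and~\ref{lem:gradient}. Since $W$
is compact and convex, $K=\cv(T^\sim)$ is a compact subset of $W$.

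We prove the inclusion ``$\subset$''. The sets $\wh X_i\setminus Z_i$ have
dimension less than $n$. So their images under $(x_0,x)\mapsto x$ lie in a
proper subvariety $D\subset\C^n$. Let $x\in\R^n\setminus D$. By (A), the real
point $z=(-h(x),x)$ lies on some $\wh X_i$, and hence in $Z_i$. Then
$\gamma_i(z)\in T_i\subset K$, and $x\cdot\gamma_i(z)=h(x)$ by
\eqref{eq:euler}. Thus $K$ is nonempty, and $h_K\geq h$ holds on the dense set
$\R^n\setminus D$. By continuity it holds on $\R^n$, and \eqref{eq:support}
gives $W\subset K$.
\end{proof}

\section{Hyperbolicity Cones}\label{sec:hyp}

Let $P$ be hyperbolic with respect to $e$ on a finite-dimensional real vector
space $V$. The \emph{hyperbolicity cone} $C$ consists of those $v\in V$ for
which all roots of $P(te-v)$ are nonnegative. G{\aa}rding \cite{Garding} (see
also \cite{Renegar}) proved that $C$ is a closed convex cone, that $v$ is an
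interior point of $C$ if and only if all these roots are positive, and that $P$
is hyperbolic with respect to each interior point of $C$. Since $e$ is an
interior point and $-e\notin C$, the base
\[
\cB=\{\ell\in V^\ast\colon \ell\geq0\text{ on }C,\ \ell(e)=1\}
\]
of the dual cone is nonempty, compact, and convex. By the separation theorem,
$v\in C$ if and only if $\ell(v)\geq0$ for all $\ell\in\cB$.

\begin{Cor}[{\cite[Thm.~5.6]{PSW}}]\label{cor:hyp}
Let $v_1,\dots,v_n\in V$, and define $T^\sim$ by \eqref{eq:T} for the form
$p=P(x_0e+x_1v_1+\dots+x_nv_n)$. Then the set
$W=\{(\ell(v_1),\dots,\ell(v_n))\colon\ell\in\cB\}$ equals $\cv(T^\sim)$.
\end{Cor}

\begin{proof}
The form $p$ is hyperbolic with respect to $(1,0,\dots,0)$. Write
$v(x)=\sum_kx_kv_k$. For real $x$, let $\mu(x)$ be the largest root of
$P(te-v(x))$. For real $t$ we have
\[
t\geq\mu(x)\iff te-v(x)\in C\iff t\geq\ell(v(x))\text{ for all }\ell\in\cB .
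\]
So $\mu$ is the support function $h$ of $W$, which proves (A). Now let
$\lambda$ and $x$ be complex with $\Im\lambda>h(\Im x)$, and write
$\lambda e-v(x)=a+\ii b$ with $a,b\in V$. Then $b=(\Im\lambda)e-v(\Im x)$ is an
interior point of $C$, so $t\mapsto P(a+tb)$ has only real roots. Hence
$p(-\lambda,x)=\pm P(a+\ii b)\neq0$, which proves (B). Apply
Theorem~\ref{thm:criterion}.
\end{proof}

If $e,v_1,\dots,v_n$ is a basis of $V$, the corollary says that the dual cone
of $C$ is the convex cone generated by $\{1\}\times T^\sim$. This is Sinn's
description of dual hyperbolicity cones \cite{Sinn},
\cite[Thm.~4.5 and Cor.~4.7]{PSW}. The formulation there also admits regular
real points of $X_i^\ast$ at infinity, but there are none: by
Lemma~\ref{lem:dense}, applied in another affine chart, they would be limits of
points of the bounded set $T_i$.

\section{Hermitian Matrices}\label{sec:matrices}

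We return to the joint numerical range $W$ and the determinant \eqref{eq:det}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The roots of $\lambda\mapsto p(-\lambda,x)$ are the eigenvalues of $A(x)$. For
real $x$ they are real, so $p$ is hyperbolic with respect to $(1,0,\dots,0)$,
and the largest of them is $\max_\rho\tr(\rho A(x))=h(x)$. This is (A). For
complex $x$, let $\psi$ be a unit vector with $A(x)\psi=\lambda\psi$. The point
$w=(\psi^\ast A_1\psi,\dots,\psi^\ast A_n\psi)$ lies in $W$, and
$\lambda=x\cdot w$. Hence $\Im\lambda=(\Im x)\cdot w\leq h(\Im x)$. This is
(B). Apply Theorem~\ref{thm:criterion}.
\end{proof}

The Cayley cubic, which also appears in \cite[Example~4.6]{PSW}, shows where
the argument stops at singular points of the dual variety.

\begin{Exm}
Consider the irreducible cubic
\[
p=\det\begin{pmatrix}x_0&x_1&x_3\\x_1&x_0&x_2\\x_3&x_2&x_0\end{pmatrix}
=x_0^3-x_0(x_1^2+x_2^2+x_3^2)+2x_1x_2x_3 .
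\]
It vanishes at $z=(0,0,1,s)$, and $\gamma(z)=(-2s/(1+s^2),0,0)$ for
$s\neq\pm\ii$. Let $a$ be real with $|a|>1$. The point $(a,0,0)$ lies on $Y$,
because it is attained at the two non-real roots of $as^2+2s+a$. It does not
lie in $W$, because $A_1$ has the eigenvalues $0$ and $\pm1$. So a real plane
can touch $\cV(p)$ at two conjugate points and give a point outside of $W$.
Over a general point of $Y$, the proof of Lemma~\ref{lem:contact} rules this
out: the points of contact fill an open part of a real linear space, and so
they include real ones.
\end{Exm}

\begin{thebibliography}{99}

\bibitem{ABG} M.\,F.~Atiyah, R.~Bott, and L.~G{\aa}rding,
\emph{Lacunas for hyperbolic differential operators with constant
coefficients~I}, Acta Math.\ \textbf{124} (1970), 109--189.

\bibitem{CN} M.-T.~Chien and H.~Nakazato,
\emph{Joint numerical range and its generating hypersurface},
Linear Algebra Appl.\ \textbf{432} (2010), 173--179.

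\bibitem{Garding} L.~G{\aa}rding,
\emph{An inequality for hyperbolic polynomials},
J.~Math.\ Mech.\ \textbf{8} (1959), 957--965.

\bibitem{GKZ} I.\,M.~Gelfand, M.\,M.~Kapranov, and A.\,V.~Zelevinsky,
\emph{Discriminants, Resultants, and Multidimensional Determinants},
Birkh\"auser, 1994.

\bibitem{Harris} J.~Harris,
\emph{Algebraic Geometry: A First Course}, Springer, 1992.

\bibitem{Hartshorne} R.~Hartshorne,
\emph{Algebraic Geometry}, Springer, 1977.

\bibitem{Kippenhahn} R.~Kippenhahn,
\emph{\"Uber den Wertevorrat einer Matrix},
Math.\ Nachr.\ \textbf{6} (1951), 193--228.

\bibitem{PSW} D.~Plaumann, R.~Sinn, and S.~Weis,
\emph{Kippenhahn's Theorem for joint numerical ranges and quantum states},
SIAM J.\ Appl.\ Algebra Geom.\ \textbf{5} (2021), 86--113; arXiv:1907.04768.

\bibitem{PV} D.~Plaumann and C.~Vinzant,
\emph{Determinantal representations of hyperbolic plane curves: An elementary
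approach}, J.~Symbolic Comput.\ \textbf{57} (2013), 48--60.

\bibitem{Renegar} J.~Renegar,
\emph{Hyperbolic programs, and their derivative relaxations},
Found.\ Comput.\ Math.\ \textbf{6} (2006), 59--79.

\bibitem{Rockafellar} R.\,T.~Rockafellar,
\emph{Convex Analysis}, Princeton University Press, 1970.

\bibitem{SW} R.~Schwonnek and R.\,F.~Werner,
\emph{Wigner distributions for $n$ arbitrary observables}, arXiv:1802.08342.

\bibitem{Sinn} R.~Sinn,
\emph{Algebraic boundaries of convex semi-algebraic sets},
Res.\ Math.\ Sci.\ \textbf{2} (2015), Art.~3.

\bibitem{Toeplitz} O.~Toeplitz,
\emph{Das algebraische Analogon zu einem Satze von Fej\'er},
Math.~Z.\ \textbf{2} (1918), 187--197.

\bibitem{Weis} S.~Weis,
\emph{On a theorem by Kippenhahn}, arXiv:1705.00935.

\end{thebibliography}

\end{document}
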